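\documentclass[reqno,a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lettertheorem}{Theorem}
\renewcommand{\thelettertheorem}{\Alph{lettertheorem}}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\om}{\omega}
\newcommand{\e}{\varepsilon}
\newcommand{\nm}[1]{\lVert#1\rVert}

\begin{document}

\title[Bounded projections onto growth spaces]{Bounded projections onto growth spaces on Reinhardt domains}
\author{Claude}
\date{Autonomous unpublished manuscript}

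\begin{abstract}
Let $v$ be a positive continuous rotation invariant weight on a Reinhardt domain in $\C^n$. We prove that there is a bounded projection from the growth space $L^\infty_v$ onto its holomorphic part $H^\infty_v$ if and only if one explicit series, built from the norms of the monomials, is bounded. The projection can then be taken to be a weighted Bergman projection, and we describe all rotation invariant weights $\omega$ for which $P_\omega$ is such a projection. No doubling, convexity or decay is assumed. On domains associated with symmetric cones the criterion produces a critical exponent that cannot be detected in one variable. On smooth convex Reinhardt domains, a bounded projection for a power of the boundary distance forces finite type.
\end{abstract}

\maketitle

\section{Introduction and main results}\label{sec1}

Two questions lie behind the duality theory and the isomorphic classification of growth spaces of holomorphic functions. Is the space the range of a bounded projection from the corresponding space of measurable functions? If it is, which weighted Bergman projections are bounded there? Both go back to the work of Shields and Williams \cite{SW} on normal weights in the unit disc $\D$. We answer them for arbitrary rotation invariant weights on an arbitrary Reinhardt domain. We first fix the notation.

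Let $\Omega\subset\C^n$ be a Reinhardt domain. A \emph{Reinhardt weight} is a nonnegative measurable function on $\Omega$ that depends only on $(|z_1|,\dots,|z_n|)$ and is not zero almost everywhere. The letter $v$ always denotes a positive continuous Reinhardt weight. The growth space $L^\infty_v$ is defined by the norm
$$
\nm{f}_v=\operatorname*{ess\,sup}_{z\in\Omega}|f(z)|v(z),
$$
and $H^\infty_v$ is its subspace of holomorphic functions, which we assume to be nontrivial. We put
$$
\Lambda_v=\{k\in\Z^n: z^k\in H^\infty_v\},
$$
and $\nm{z^k}_v=\infty$ for $k\notin\Lambda_v$.

For a Reinhardt weight $\om$, let $A^p_\om$ be the space of holomorphic functions in $L^p(\om\,dV)$, and write
$$
\om_k=\int_\Omega|z^k|\,\om(z)\,dV(z),\qquad \Lambda_\om=\{k\in\Z^n:z^k\in A^2_\om\}.
$$
We call $\om$ \emph{admissible} if the point evaluations on $A^2_\om$ are bounded, locally uniformly in $\Omega$. The reproducing kernel and the Bergman projection are then
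$$
B^\om_z(\zeta)=\sum_{k\in\Lambda_\om}\frac{\overline{z^k}\,\zeta^k}{\om_{2k}},
\qquad
P_\om f(z)=\int_\Omega f(\zeta)\overline{B^\om_z(\zeta)}\,\om(\zeta)\,dV(\zeta).
$$
When we say that $P_\om$ is bounded on $L^\infty_v$, it is understood that this integral converges absolutely for all $f\in L^\infty_v$ and $z\in\Omega$.

In the disc, the first question was settled by Lusky \cite{Lu1,Lu2}.

\begin{lettertheorem}\label{thA}
Let $v$ be a radial, continuous, non-increasing weight on $\D$ that tends to zero at the boundary. Then $H^\infty_v$ is isomorphic to $\ell^\infty$ if $v$ satisfies condition $(B)$ of \cite{Lu2}, and to $H^\infty$ otherwise. Only in the first case is it complemented in $L^\infty_v$.
\end{lettertheorem}

Condition $(B)$ compares the sizes of two monomials at the radii where they attain their norms. Explicit projections under $(B)$, not necessarily of Bergman type, were constructed in \cite{LuTa1}. Lusky and Taskinen \cite{LuTa2} showed that $(B)$ remains sufficient for radial weights on the ball and on $\C^n$. They also showed that weights depending on $\max_j|z_j|$ on the polydisc never give $\ell^\infty$. As far as we know, no general criterion was available in several variables.

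For the second question, our starting point is the following result of Moreno, Pel\'aez and Taskinen \cite[Theorem~1]{MPT}. Here $\widehat\nu(r)=\int_r^1\nu(s)\,ds$, and $\widehat{\mathcal D}$ and $\check{\mathcal D}$ are the upper and lower doubling classes of \cite{PR2}.

\begin{lettertheorem}\label{thB}
Let $\nu\in\widehat{\mathcal D}$, $v=\widehat\nu$, and let $\om$ be a radial weight on $\D$. Then $P_\om$ is bounded on $L^\infty_v$ if and only if $\nu\in\check{\mathcal D}$ and $\sup_{k}\nu_k\,(\om/v)_k/\om_{2k}<\infty$.
\end{lettertheorem}

Positive and negative results for exponentially decreasing weights appear in \cite{BLT,CP,HLS,MPT}. The related problem on $L^p(\om\,dV)$, $1<p<\infty$, has recently been solved for radial weights on $\D$ by Li and Wang \cite{LW}.

Our criterion uses only the norms of the monomials. For $k\in\Lambda_v$ let
\begin{equation}\label{eq:N}
N_v(k)=\#\left\{w\in\Z^n:\ \nm{z^{k+w}}_v\,\nm{z^{k-w}}_v\le e\,\nm{z^k}_v^2\right\}.
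\end{equation}
This is a finite positive integer. Replacing $e$ by another constant larger than one changes it only by a bounded factor. Define
\begin{equation}\label{eq:Sigma}
\Sigma(v)=\sup_{z\in\Omega}\ v(z)\sum_{k\in\Lambda_v}\frac{|z^k|}{N_v(k)\,\nm{z^k}_v}.
\end{equation}

\begin{theorem}\label{th:existence}
Let $v$ be a positive continuous Reinhardt weight on a Reinhardt domain $\Omega\subset\C^n$. Then the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] there is a bounded projection from $L^\infty_v$ onto $H^\infty_v$;
\item[\rm(ii)] there is an admissible Reinhardt weight $\om$ such that $P_\om$ is a bounded projection from $L^\infty_v$ onto $H^\infty_v$;
\item[\rm(iii)] there is a Reinhardt weight $\nu$ such that each bounded functional on $A^1_\nu$ has the form $f\mapsto\int_\Omega f\bar g\,\nu v\,dV$ for a unique $g\in H^\infty_v$;
\item[\rm(iv)] $H^\infty_v$ is finite dimensional or isomorphic to $\ell^\infty$;
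\item[\rm(v)] $\Sigma(v)<\infty$.
\end{itemize}
\end{theorem}

The proof is quantitative. The least norm of a projection and $\Sigma(v)$ are each bounded by a function of the other and of $n$ alone. The next theorem answers the second question.

\begin{theorem}\label{th:pairs}
Let $v$ be as in Theorem~\ref{th:existence} and let $\om$ be an admissible Reinhardt weight. Then $P_\om$ is a bounded projection from $L^\infty_v$ onto $H^\infty_v$ if and only if $\Sigma(v)<\infty$, $\Lambda_\om=\Lambda_v$, and
\begin{equation}\label{eq:moment}
A(\om,v)=\sup_{k\in\Lambda_v}\frac{\nm{z^k}_v\,(\om/v)_k}{\om_{2k}}<\infty.
\end{equation}
In this case $\nm{P_\om}\le C(n)\,A\,(1+\log A)^n\,\Sigma(v)$, where $A=A(\om,v)\ge1$.
\end{theorem}

Thus, once some projection is bounded, the boundedness of $P_\om$ is decided by its components of rank one. The equality $\Lambda_\om=\Lambda_v$ is automatic when $\Omega$ is bounded and contains the origin, $v$ is bounded and $\om$ is integrable.

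Let us compare these statements with the results in the disc. For $v=1$ one has $N_v(k)=2k+1$, so the series in \eqref{eq:Sigma} is $\sum r^k/(2k+1)$. This recovers the fact that $H^\infty$ is not complemented in $L^\infty$. For $v=\widehat\nu$ with $\nu\in\widehat{\mathcal D}$ one has $\nm{z^k}_v\asymp\nu_k$ and $N_v(k)\asymp k+1$. Condition (v) then becomes
$$
\sup_{0<r<1}\ \widehat\nu(r)\int_0^r\frac{ds}{\widehat\nu(s)(1-s)}<\infty,
$$
which describes $\check{\mathcal D}$, and Theorem~\ref{th:pairs} reduces to Theorem~\ref{thB}.

The sufficiency part of Theorem~\ref{th:pairs} rests on a kernel estimate that holds for every weight. For $k\in\Lambda_\om$, let $N_\om(k)$ be the number of $w\in\Z^n$ such that $k\pm w\in\Lambda_\om$ and $\om_{2(k+w)}\,\om_{2(k-w)}\le e\,\om_{2k}^2$.

\begin{theorem}\label{th:kernel}
Let $\om$ be an admissible Reinhardt weight on $\Omega\subset\C^n$. If $z,\zeta\in\Omega$ have no zero coordinates, then
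$$
\int_{\T^n}\left|B^\om_z(e^{i\theta}\zeta)\right|d\theta\le C(n)\sum_{k\in\Lambda_\om}\frac{|z^k|\,|\zeta^k|}{N_\om(k)\,\om_{2k}}.
$$
\end{theorem}

For $n=1$ and $\om\in\widehat{\mathcal D}$ this is the upper estimate for the first integral means in \cite[Theorem~1]{PR1}.

We give two applications. The first shows a phenomenon of several variables. Let $\Gamma\subset\R^n$ be an irreducible symmetric cone of rank $r$, self-dual for the standard scalar product, and let $\Delta$ be its determinant \cite{FK2}. An example is the light cone in dimension $n\ge3$, with $r=2$ and $\Delta(y)=y_1^2-y_2^2-\dots-y_n^2$.

\begin{corollary}\label{co:cone}
Let $\Omega=\{e^{-y+i\theta}:y\in\Gamma,\ \theta\in\R^n\}$ and $v(e^{-y+i\theta})=\Delta(y)^\alpha$, where $\alpha>0$. Then $H^\infty_v$ is complemented in $L^\infty_v$ if and only if $\alpha>\frac nr-1$.
\end{corollary}

This exponent is familiar from kernel estimates on symmetric domains \cite{FK1}. The corollary says that at and below it no projection of any kind exists. On the other hand, the one-variable form of (v) holds uniformly along all lines of frequencies for every $\alpha>0$; see Remark~\ref{rem:lines}. So Theorem~\ref{th:existence} cannot be obtained by applying Theorem~\ref{thA} along lines.

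\begin{corollary}\label{co:type}
Let $\Omega$ be a bounded convex Reinhardt domain with $C^\infty$ boundary, let $0<\alpha<1$, and let $v=\operatorname{dist}(\cdot,\partial\Omega)^\alpha$. Then the following conditions are equivalent:
\begin{itemize}
\item[\rm(i)] the unweighted Bergman projection is bounded on $L^\infty_v$;
\item[\rm(ii)] $H^\infty_v$ is isomorphic to $\ell^\infty$;
\item[\rm(iii)] $\Omega$ is of finite type.
\end{itemize}
\end{corollary}

The implication (iii)$\Rightarrow$(i) is due to McNeal and Stein \cite{MS}. Our contribution is (ii)$\Rightarrow$(iii), which holds for every $\alpha>0$. Weights without rotation symmetry are not treated here, and we do not identify the isomorphic type of $H^\infty_v$ when $\Sigma(v)=\infty$.

The proofs are organized around the sets counted in \eqref{eq:N}. These are the analogues, for the convex function $k\mapsto\log\nm{z^k}_v$, of the Macbeath regions of a convex body \cite{ELR,Mac}. Such regions have been used as frequency decompositions by Bampouras and Perfekt \cite{BP}. They replace the frequency blocks of \cite{Lu2}, and they overlap boundedly without any hypothesis on the weight. We prove this in Section~\ref{sec2} and deduce Theorem~\ref{th:kernel} in Section~\ref{sec3}.

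Theorems~\ref{th:existence} and~\ref{th:pairs} are proved in Section~\ref{sec4}. The necessity of (v) starts from Rudin's averaging \cite{Rud} and the classical test function $\sum\sin(j\theta)/j$. It then uses a splitting of the lattice into residue classes and a truncation in the radial variables. The weight in (ii) is built by the iteration of Rubio de Francia. Section~\ref{sec5} contains the proofs of the corollaries.

We write $X\lesssim Y$ if $X\le CY$, and $X\asymp Y$ if $X\lesssim Y\lesssim X$. In Sections~\ref{sec2}--\ref{sec4} the implied constants depend only on $n$. The normalized Haar measure of $\T^n$ is $d\theta$, and exponentials and products of vectors are taken coordinatewise. For $B\subset\R^n$, $|B|$ is its volume and $\sharp B$ is the number of points of $B\cap\Z^n$.

\section{Preliminary results on convex functions and weights}\label{sec2}

\subsection{Macbeath regions}
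Let $\psi:\R^n\to(-\infty,\infty]$ be convex. For $x$ with $\psi(x)<\infty$ put
$$
\delta_x(w)=\psi(x+w)+\psi(x-w)-2\psi(x),\qquad M(x)=\{w\in\R^n:\delta_x(w)\le1\}.
$$
The function $\delta_x$ is even and convex, and it vanishes at the origin. Hence $M(x)$ is convex and symmetric, and
\begin{equation}\label{eq:scale}
\delta_x(sw)\le s\,\delta_x(w),\quad 0\le s\le1.
\end{equation}
In particular, $\delta_x(w)\le K$ with $K\ge1$ implies $w\in KM(x)$.

We assume that the sets $M(x)$ are bounded, and we write
$$
\Lambda=\{k\in\Z^n:\psi(k)<\infty\},\qquad N(k)=\sharp M(k).
$$
If $\ell$ is affine and $a=e^{\ell-\psi}$, then $a(x+w)a(x-w)\ge a(x)^2/e$ for $w\in M(x)$. Therefore
\begin{equation}\label{eq:mean}
a(x)\le a(x+w)+a(x-w),\quad w\in M(x).
\end{equation}

\begin{lemma}\label{le:count}
If $B\subset\R^n$ is bounded, convex and symmetric, and $s\ge1$, then $\sharp(sB)\le(4s+1)^n\,\sharp B$.
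\end{lemma}

\begin{proof}
Consider a subset of $sB$ in which no two distinct points differ by an element of $\frac12B$. The translates of $\frac14B$ by its points are disjoint and lie in $(s+\frac14)B$. Comparing volumes in the span of $B$, we see that it has at most $(4s+1)^n$ points. The translates of $\frac12B$ by the points of a maximal such set cover $sB$. Each translate contains at most $\sharp B$ lattice points, because their differences lie in $B$.
\end{proof}

\begin{lemma}\label{le:stable}
If $y\in x+\frac18M(x)$, then $\frac12M(x)\subset M(y)\subset2M(x)$.
\end{lemma}

\begin{proof}
Let $y=x+u$ with $u\in\frac14M(x)$. By convexity,
$$
2\psi(y\pm w)\le\psi(x+2u)+\psi(x\pm2w),\qquad 3\psi(x)\le2\psi(y)+\psi(x-2u).
$$
It follows that $\delta_y(w)\le\delta_x(2u)+\frac12\delta_x(2w)$. Since $\delta_x(2u)\le\frac12$ by \eqref{eq:scale}, we get $\frac12M(x)\subset M(y)$. If $u\in\frac18M(x)$, then $-u\in\frac14M(y)$, and the roles of $x$ and $y$ can be exchanged.
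\end{proof}

For a function $a$ on $\Z^n$, let $\nm a_*$ be the total variation of the measure on $\T^n$ whose Fourier coefficients are $a(k)$. This norm is submultiplicative and translation invariant, and $\nm1_*=1$. If $a$ is summable, then
$$
\nm a_*=\int_{\T^n}\Big|\sum_ka(k)e^{ik\cdot\theta}\Big|\,d\theta.
$$
From now on $\e=(128n)^{-1}$.

\begin{lemma}\label{le:cells}
There are points $k_j\in\Lambda$ and functions $\eta_j:\Z^n\to[0,1]$ such that, with $M_j=M(k_j)$ and $U_j=k_j+16\e M_j$,
\begin{itemize}
\item[\rm(i)] each $U_j$ meets at most $C(n)$ of the sets $U_i$;
\item[\rm(ii)] $\eta_j$ is supported in $k_j+15\e M_j$, and $\nm{\eta_j}_*\lesssim1$;
\item[\rm(iii)] $\sum_j\eta_j=1$ on $\Lambda$.
\end{itemize}
\end{lemma}

\begin{proof}
Choose a maximal family $\{k_j\}\subset\Lambda$ for which the sets $k_j+\e M_j$ are disjoint. Note that $16\e\le\frac18$.

If $U_i$ meets $U_j$, Lemma~\ref{le:stable}, applied at a common point, gives $\frac14M_j\subset M_i\subset4M_j$. For such $i$ the sets $k_i+\frac\e4M_j$ are disjoint and lie in $k_j+81\e M_j$. A comparison of volumes in the span of $M_j$ proves (i).

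If $k\in\Lambda$, then $k+\e M(k)$ meets some $k_j+\e M_j$. As before $M(k)\subset4M_j$, so $k\in k_j+5\e M_j$.

Let $B_j=5\e M_j\cap\Z^n$ and $B_j'=10\e M_j\cap\Z^n$, and put
$$
\chi_j(k_j+w)=\frac{(\mathbf 1_{B_j}*\mathbf 1_{B'_j})(w)}{\sharp B_j}.
$$
Then $0\le\chi_j\le1$, $\chi_j=1$ on $k_j+B_j$, and $\chi_j$ is supported in $k_j+15\e M_j$. The Cauchy--Schwarz inequality and Lemma~\ref{le:count} give
$$
\nm{\chi_j}_*\le(\sharp B_j'/\sharp B_j)^{1/2}\le3^n.
$$
Finally set $\eta_j=\chi_j\prod_{i<j}(1-\chi_i)$. By (i), all but $C(n)$ of the factors equal one on the support of $\chi_j$, which proves (ii). Statement (iii) follows by telescoping, since at each point of $\Lambda$ some $\chi_j$ equals one.
\end{proof}

The next lemma is needed only in Section~\ref{sec5}.

\begin{lemma}\label{le:integral}
Assume that $G=\{\psi<\infty\}$ is open. If $\ell$ is affine and $a=e^{\ell-\psi}$, then
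$$
\sum_{k\in\Lambda}\frac{a(k)}{N(k)}\lesssim\int_G\frac{a(x)}{|M(x)|}\,dx.
$$
\end{lemma}

\begin{proof}
Integrating \eqref{eq:mean} and using Lemma~\ref{le:stable}, we obtain
$$
a(k)\lesssim\int_{k+\frac18M(k)}\frac{a(x)}{|M(x)|}\,dx.
$$
Fix $x$, and let $F$ be the set of $k\in\Lambda$ with $x\in k+\frac18M(k)$. By Lemma~\ref{le:stable}, any $k,k'\in F$ satisfy $k'-k\in\frac12M(x)\subset M(k)$. Thus $\sharp F\le N(k)$ for all $k\in F$, and $\sum_{k\in F}1/N(k)\le1$. The lemma follows.
\end{proof}

\subsection{The convex functions associated with a weight}
Let $\Omega^*$ be the set of points of $\Omega$ without zero coordinates. It is dense and has full measure. We write its points as $z=e^{t+i\theta}$, where $t$ runs over an open set $D\subset\R^n$.

Let $\mathcal C$ be the convex cone of those $x\in\R^n$ such that $x_j\ge0$ whenever $\Omega$ meets $\{z_j=0\}$. A monomial $z^k$ is holomorphic in $\Omega$ exactly when $k\in\mathcal C$. Every holomorphic function in $\Omega$ has a Laurent expansion $\sum_{k\in\mathcal C\cap\Z^n}a_kz^k$ that converges absolutely and locally uniformly.

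To $v$ we associate the convex function
$$
\psi_v(x)=\sup_{t\in D}\left(x\cdot t+\log v(e^t)\right).
$$
It is infinite outside $\mathcal C$, and $e^{\psi_v(k)}=\nm{z^k}_v$ for $k\in\Z^n$. Since $D$ contains a ball,
$$
\psi_v(x+w)+\psi_v(x-w)\ge c|w|-C(x,v)
$$
for some $c>0$. So the regions $M_v(x)$ of $\psi_v$ are bounded, and $\sharp M_v(k)=N_v(k)$. Put
$$
\gamma(x,t)=\psi_v(x)-x\cdot t-\log v(e^t),\qquad \rho_k(t)=e^{-\gamma(k,t)}=\frac{|z^k|v(z)}{\nm{z^k}_v}.
$$
The function $\gamma$ is nonnegative and convex in $x$. If $\psi_v(x)<\infty$, then $\inf_t\gamma(x,t)=0$ and
\begin{equation}\label{eq:gamma}
\gamma(x+w,t)+\gamma(x-w,t)=2\gamma(x,t)+\delta_x(w).
\end{equation}
Because the series in \eqref{eq:Sigma} is lower semicontinuous,
$$
\Sigma(v)=\sup_{t\in D}\sum_{k\in\Lambda_v}\frac{\rho_k(t)}{N_v(k)}.
$$

To $\om$ we associate the convex function
$$
\psi_\om(x)=\log\int_\Omega e^{2x\cdot t}\om\,dV\quad\text{for }x\in\mathcal C,
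$$
with $\psi_\om=\infty$ outside $\mathcal C$. Its regions $M_\om(x)$ are bounded, because the image of $\om\,dV$ in the variable $t$ is not carried by a hyperplane. We have $e^{\psi_\om(k)}=\om_{2k}$ and $\sharp M_\om(k)=N_\om(k)$ for $k\in\Lambda_\om$.

\section{Integral means of the Bergman kernel}\label{sec3}

For a finite set $S\subset\Z^n$ and a function $a$ on $S$, let $\nm a_{*,S}$ be the infimum of $\nm{\tilde a}_*$ over all extensions $\tilde a$ of $a$. This is a Banach algebra norm that dominates $\max_S|a|$. Moreover, $\nm{\eta a}_*\le\nm\eta_*\nm a_{*,S}$ whenever $\eta$ is supported in $S$.

\begin{lemma}\label{le:linear}
Let $h(\xi)=\max_{w\in S}|w\cdot\xi|$. Then the function $w\mapsto e^{w\cdot\xi}-1$ has norm at most $e^{h(\xi)}-1$ in $\nm\cdot_{*,S}$.
\end{lemma}

\begin{proof}
We may assume that $h=h(\xi)>0$. For $|u|\le h$ we have
$$
u=\frac{8h}{\pi^2}\sum_{m\ge0}\frac{(-1)^m}{(2m+1)^2}\sin\frac{(2m+1)\pi u}{2h},
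$$
and the absolute values of the coefficients add up to $h$. Characters of $\Z^n$ have norm one, so $w\mapsto w\cdot\xi$ has norm at most $h$. Now use the exponential series.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:kernel}]
We apply Section~\ref{sec2} to $\psi=\psi_\om$. Let $\tau\in\R^n$ be defined by $e^{\tau_j}=|z_j\zeta_j|$, and let $a(x)=e^{x\cdot\tau-\psi(x)}$. The function $a$ is summable on $\Z^n$, by admissibility and the Cauchy--Schwarz inequality. We have to prove that
$$
\nm a_*\lesssim\sum_{k\in\Lambda}\frac{a(k)}{N(k)}.
$$
By Lemma~\ref{le:cells}(i) and (iii), it suffices to show that
\begin{equation}\label{eq:cell}
\nm{\eta_ja}_*\lesssim\sum_{l\in U_j\cap\Z^n}\frac{a(l)}{N(l)}.
\end{equation}
Fix $j$. Write $k=k_j$, $M=M_j$ and $S=15\e M\cap\Z^n$, and let $h$ be as in Lemma~\ref{le:linear}.

Let $X$ be the random vector $2t$ under the probability measure $|z^k|^2\om\,dV/\om_{2k}$, and let $X'$ be an independent copy of it. For $u\in M$ we have $\E e^{u\cdot X}=e^{\psi(k+u)-\psi(k)}$. Hence $\E e^{u\cdot(X-X')}=e^{\delta_k(u)}\le e$, and so
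$$
\E e^{|u\cdot(X-X')|}\le2e,\quad u\in M.
$$
Choose in $S$ a basis of its span whose determinant has the largest possible modulus. By Cramer's rule, every point of $S$ has coordinates of modulus at most one in this basis. Consequently there are $u_1,\dots,u_n\in M$, some of them possibly zero, such that
$$
h(\xi)\le15\e\sum_{i=1}^n|u_i\cdot\xi|.
$$
Put $\kappa=15\e n<\frac18$. Jensen's inequality yields
$$
\E e^{h(X-X')}\le\Big(\frac1n\sum_{i=1}^n\E e^{|u_i\cdot(X-X')|}\Big)^\kappa\le(2e)^\kappa<\frac32.
$$
Therefore some $\xi_0\in\R^n$ satisfies $\E e^{h(X-\xi_0)}\le\frac32$.

Define $\Phi(w)=\E e^{w\cdot(X-\xi_0)}$ for $w\in S$. By Lemma~\ref{le:linear}, $\nm{\Phi-1}_{*,S}\le\frac12$. Thus $\nm{1/\Phi}_{*,S}\le2$, and $\Phi\le\frac32$ on $S$. Now
$$
a(k+w)=a(k)\,\frac{e^{w\cdot(\tau-\xi_0)}}{\Phi(w)},\quad w\in S.
$$
Using Lemma~\ref{le:linear} again, together with the symmetry of $S$, we obtain
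$$
\nm{a(k+\cdot)}_{*,S}\le2a(k)e^{h(\tau-\xi_0)}\le3\max_{w\in S}a(k+w).
$$
So $\nm{\eta_ja}_*\lesssim a(l_0)$ for some $l_0\in k+S$.

By Lemma~\ref{le:stable}, $\e M\subset M(l_0)$. Summing \eqref{eq:mean} over the lattice points of $\e M$ gives
$$
a(l_0)\le\frac{2}{\sharp(\e M)}\sum_{l\in U_j\cap\Z^n}a(l).
$$
For $l\in U_j\cap\Z^n$, Lemmas~\ref{le:stable} and~\ref{le:count} give $N(l)\le\sharp(2M)\lesssim\sharp(\e M)$. This proves \eqref{eq:cell}.
\end{proof}

\section{Boundedness of projections on growth spaces}\label{sec4}

In this section $\Lambda$, $M$, $N$ and $\delta$ refer to $\psi_v$.

\subsection{Necessary conditions for an arbitrary projection}
Let $P$ be a projection from $L^\infty_v$ onto $H^\infty_v$, of norm $\lambda\ge1$. For $b\in L^\infty(D)$ and $k\in\Z^n$ put
$$
[b]_k(e^{t+i\theta})=\frac{b(t)e^{ik\cdot\theta}}{v(e^t)}.
$$
For $k\in\Lambda$ we have $[\rho_k]_k=z^k/\nm{z^k}_v$.

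If $f=\sum a_kz^k\in H^\infty_v$, Cauchy's formula gives $|a_k|\nm{z^k}_v\le\nm f_v$. In particular $a_k=0$ for $k\notin\Lambda$. For $k\in\Lambda$, let $L_k(b)$ be the coefficient of $z^k/\nm{z^k}_v$ in the expansion of $P[b]_k$. Then $L_k$ is linear, and
\begin{equation}\label{eq:L}
|L_k(b)|\le\lambda\nm b_\infty,\qquad L_k(\rho_k)=1.
\end{equation}

Let $g=\sum_k[b_k]_k$ be a finite sum, and let $R_\varphi f(z)=f(e^{i\varphi}z)$. At each point of $\Omega$, the mean of $R_{-\varphi}PR_\varphi g$ over $\varphi\in\T^n$ equals
$$
\sum_{k\in\Lambda}L_k(b_k)\frac{z^k}{\nm{z^k}_v}.
$$
Evaluating at $z=e^s$, we get
\begin{equation}\label{eq:test}
\Big|\sum_{k\in\Lambda}L_k(b_k)\rho_k(s)\Big|\le\lambda\sup_{t,\theta}\Big|\sum_kb_k(t)e^{ik\cdot\theta}\Big|,\quad s\in D.
\end{equation}

\begin{lemma}\label{le:edge}
Let $K\ge0$, $s\in D$ and $k,w\in\Z^n$, and let $m$ be an integer with $\log m>9\lambda e^K$. If $\gamma(k,s)\le K$ and $\gamma(k+mw,s)\le K$, then $\gamma(k-w,s)\le K+1$.
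\end{lemma}

\begin{proof}
Suppose that $\gamma(k-w,s)>K+1$. Then $w\ne0$, and by convexity
$$
\gamma(k+jw,s)\le K,\qquad\gamma(k-jw,s)\ge K+j,\quad1\le j\le m.
$$
We apply \eqref{eq:test} with $b_{k\pm jw}=\pm\rho_{k+jw}/j$, $1\le j\le m$.

For fixed $t$, the sequence $j\mapsto\rho_{k+jw}(t)$ is log-concave with values in $(0,1]$, so it first increases and then decreases. The partial sums of $\sum\sin(ju)/j$ are bounded by $2$. Summation by parts therefore gives
$$
\Big|\sum_lb_l(t)e^{il\cdot\theta}\Big|=2\Big|\sum_{j=1}^m\rho_{k+jw}(t)\frac{\sin(jw\cdot\theta)}j\Big|\le8.
$$
By \eqref{eq:L}, the frequencies $k+jw$ contribute at least $e^{-K}\log m$ to the sum on the left of \eqref{eq:test}. The frequencies $k-jw$ contribute at most $\lambda\sum_{j\ge1}e^{-K-j}\le\lambda e^{-K}$ in modulus. Hence $\log m\le8\lambda e^K+\lambda$, which is a contradiction.
\end{proof}

\begin{proposition}\label{pr:nec}
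If there is a projection of norm $\lambda$ from $L^\infty_v$ onto $H^\infty_v$, then $\Sigma(v)\le\exp(C(n)\lambda^2)$.
\end{proposition}

\begin{proof}
Let $K=\log(2\lambda)$, and let $m$ be the least integer with $\log m>9\lambda e^K=18\lambda^2$. We first show that
\begin{equation}\label{eq:local}
\sum_{k:\,\gamma(k,t)\le K}\frac1{N(k)}\le m^n(8K+5)^n,\quad t\in D.
\end{equation}
Divide the set $\{k\in\Z^n:\gamma(k,t)\le K\}$ according to the $m^n$ residue classes modulo $m\Z^n$, and let $F$ be one of the parts. Let $k,l\in F$ and $w=(l-k)/m\in\Z^n$. Convexity gives $\gamma(k+w,t)\le K$, and Lemma~\ref{le:edge} gives $\gamma(k-w,t)\le K+1$. By \eqref{eq:gamma} we have $\delta_k(w)\le2K+1$, so $w\in(2K+1)M(k)$.

Letting $l$ vary and using Lemma~\ref{le:count}, we find that
$$
\sharp F\le(8K+5)^nN(k)\quad\text{for every }k\in F.
$$
Thus $F$ contributes at most $(8K+5)^n$ to the sum, and \eqref{eq:local} follows.

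Now take a finite set $E\subset\Lambda$, and put
$$
b_k=\frac{\rho_k\,\mathbf 1_{\{\rho_k\ge e^{-K}\}}}{N(k)},\quad k\in E.
$$
By \eqref{eq:local}, the right-hand side of \eqref{eq:test} is at most $\lambda m^n(8K+5)^n$. Since $\nm{\rho_k-N(k)b_k}_\infty\le e^{-K}=1/(2\lambda)$, it follows from \eqref{eq:L} that $\operatorname{Re}L_k(b_k)\ge1/(2N(k))$. Hence
$$
\sum_{k\in E}\frac{\rho_k(s)}{N(k)}\le2\lambda m^n(8K+5)^n,\quad s\in D.
$$
As $E$ is arbitrary, the proposition is proved.
\end{proof}

\subsection{Boundedness of a given Bergman projection}
We shall use the following form of the reproducing property. Suppose that $f=\sum_{k\in\Lambda_\om}a_kz^k$ is holomorphic in $\Omega$, and that the integral defining $P_\om f(z)$ converges absolutely. Then
\begin{equation}\label{eq:repro}
P_\om f(z)=f(z).
\end{equation}
Indeed, integration over the torus replaces $f(\zeta)\overline{B^\om_z(\zeta)}$ by $\sum a_kz^k|\zeta^k|^2/\om_{2k}$. This series can be integrated termwise against $\om\,dV$, because $\sum|a_kz^k|<\infty$.

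\begin{proof}[Proof of Theorem~\ref{th:pairs}]
Assume that $P_\om$ is a bounded projection onto $H^\infty_v$. Then $\Sigma(v)<\infty$ by Proposition~\ref{pr:nec}. For $k\in\Lambda_\om$, the function $[1]_k$ has norm one and
$$
P_\om[1]_k=\frac{(\om/v)_k}{\om_{2k}}\,z^k.
$$
So $k\in\Lambda_v$, and the quotient in \eqref{eq:moment} is at most $\nm{P_\om}$. If some $k$ belonged to $\Lambda_v\setminus\Lambda_\om$, we would have $P_\om z^k=0$, which is impossible. This proves the necessity.

Conversely, assume the three conditions. We have $A\ge1$, since $\om_{2k}\le\nm{z^k}_v(\om/v)_k$. We begin by comparing $N_v$ and $N_\om$. Let $k\in\Lambda$ and $w\in M_v(k)$. Then $k\pm w/2\in\mathcal C$, and
$$
e^{\psi_\om(k\pm w/2)}=\int_\Omega\big(e^{(k\pm w)\cdot t}v\big)\,e^{k\cdot t}\,\frac\om v\,dV\le e^{\psi_v(k\pm w)}\,(\om/v)_k.
$$
Multiplying these two inequalities and using \eqref{eq:moment}, we obtain
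$$
\psi_\om(k+w/2)+\psi_\om(k-w/2)-2\psi_\om(k)\le1+2\log A.
$$
Hence $M_v(k)\subset(2+4\log A)M_\om(k)$, and Lemma~\ref{le:count} gives
$$
N_v(k)\lesssim(1+\log A)^nN_\om(k).
$$

For $z\in\Omega^*$, Theorem~\ref{th:kernel} now yields
\begin{equation}\label{eq:schur}
\begin{split}
v(z)\int_\Omega|B^\om_z|\,\frac\om v\,dV&\lesssim v(z)\sum_{k\in\Lambda}\frac{|z^k|\,(\om/v)_k}{N_\om(k)\,\om_{2k}}\\
&\lesssim A(1+\log A)^n\,\Sigma(v).
\end{split}
\end{equation}
By Fatou's lemma, the resulting bound holds for all $z\in\Omega$. So $P_\om$ is bounded on $L^\infty_v$, with the stated norm. The functions $P_\om f$ are locally bounded, and they are holomorphic by the theorems of Fubini and Morera. Finally, $P_\om$ is the identity on $H^\infty_v$ by \eqref{eq:repro}.
\end{proof}

\subsection{Construction of the inducing weight}

\begin{proposition}\label{pr:weight}
Assume that $\Sigma=\Sigma(v)<\infty$. Then there is an admissible Reinhardt weight $\om$ such that $\Lambda_\om=\Lambda_v$, $A(\om,v)\lesssim\Sigma$, and $(\om/v)_k=\infty$ for all $k\in\Z^n\setminus\Lambda_v$.
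\end{proposition}

\begin{proof}
For each $l\in\Lambda$ choose a probability density $p_l$ carried by the nonempty open set $\{t\in D:\gamma(l,t)<1\}$. The positive operator
$$
Tg=\sum_{l\in\Lambda}\frac{p_l}{N(l)}\int_D\rho_l\,g\,dt
$$
has norm at most $\Sigma$ on $L^1(D)$.

For each $k\in\Z^n\setminus\Lambda$, the continuous function $e^{k\cdot t}v(e^t)$ is unbounded on $D$. Since there are countably many such $k$, we can find $g_0\in L^1(D)$, bounded below by a positive continuous function, such that
$$
\int_De^{k\cdot t}v(e^t)g_0(t)\,dt=\infty,\quad k\in\Z^n\setminus\Lambda.
$$
Put $g=\sum_{j\ge0}(2\Sigma)^{-j}T^jg_0$. Then $g\in L^1(D)$, $g\ge g_0$ and $Tg\le2\Sigma g$. Define $\om$ on $\Omega^*$ by
$$
\om\,dV=v(e^t)^2g(t)\,dt\,d\theta.
$$

The function $1/\om$ is locally bounded on $\Omega^*$. Every point of $\Omega$ is the centre of a small polydisc in $\Omega$ whose distinguished boundary lies in $\Omega^*$. The mean value inequality and the maximum principle therefore show that $\om$ is admissible.

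For $k\notin\Lambda$ we have $(\om/v)_k=\infty$. Since $g\in L^1(D)$, the Cauchy--Schwarz inequality then gives $\om_{2k}=\infty$. For $k\in\Lambda$,
$$
\om_{2k}=\nm{z^k}_v^2\int_D\rho_k^2\,g\,dt<\infty,\qquad(\om/v)_k=\nm{z^k}_v\,I(k),
$$
where $I(k)=\int_D\rho_k\,g\,dt$. So $\Lambda_\om=\Lambda_v$, and it remains to prove that
$$
I(k)\lesssim\Sigma\int_D\rho_k^2\,g\,dt,\quad k\in\Lambda.
$$

Let $B=\frac18M(k)\cap\Z^n$ and $l\in k+B$. By Lemma~\ref{le:stable}, $k-l\in M(l)$. So \eqref{eq:gamma} gives $\gamma(k,t)\le3$ wherever $\gamma(l,t)<1$. Also $N(l)\le\sharp(2M(k))\lesssim\sharp B$. Consequently
$$
2\Sigma\int_D\rho_k^2\,g\,dt\ge\int_D\rho_k^2\,Tg\,dt\ge e^{-6}\sum_{l\in k+B}\frac{I(l)}{N(l)}\gtrsim\frac1{\sharp B}\sum_{w\in B}I(k+w).
$$
By \eqref{eq:mean}, applied to $e^{-\gamma(\cdot,t)}$, the last average is at least $I(k)/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:existence}]
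Proposition~\ref{pr:nec} gives (i)$\Rightarrow$(v). Proposition~\ref{pr:weight} and Theorem~\ref{th:pairs} give (v)$\Rightarrow$(ii), and (ii)$\Rightarrow$(i) is trivial.

The space $L^\infty_v$ is isomorphic to $\ell^\infty$ \cite{Pel}, and every infinite dimensional complemented subspace of $\ell^\infty$ is isomorphic to $\ell^\infty$ \cite[Theorem~2.a.7]{LT}. Hence (i)$\Rightarrow$(iv). The converse holds because the spaces in (iv) are injective.

Assume (iii). By the open mapping theorem, the representing function $g$ depends boundedly on the functional. Each $u\in L^\infty_v$ defines the bounded functional $f\mapsto\int_\Omega f\bar u\,\nu v\,dV$ on $A^1_\nu$. Sending $u$ to the corresponding $g$ gives a bounded projection onto $H^\infty_v$. So (iii)$\Rightarrow$(i).

Finally assume (v). Take $\om$ from Proposition~\ref{pr:weight} and let $\nu=\om/v$. If $f=\sum a_kz^k\in A^1_\nu$, then $|a_k|\nu_k\le\nm f_{L^1(\nu\,dV)}$, so $a_k=0$ for $k\notin\Lambda$. By the Hahn--Banach theorem, every bounded functional on $A^1_\nu$ has the form $f\mapsto\int_\Omega f\bar u\,\om\,dV$ with $u\in L^\infty_v$. Estimate \eqref{eq:schur} justifies the use of Fubini's theorem, and \eqref{eq:repro} gives
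$$
\int_\Omega f\,\overline{P_\om u}\,\om\,dV=\int_\Omega(P_\om f)\,\bar u\,\om\,dV=\int_\Omega f\,\bar u\,\om\,dV.
$$
Thus $g=P_\om u\in H^\infty_v$ represents the functional. It is unique, as one sees by testing on the monomials $z^k\in A^1_\nu$, $k\in\Lambda$. This proves (v)$\Rightarrow$(iii).
\end{proof}

\section{Study of two families of domains}\label{sec5}

\subsection{Domains associated with symmetric cones}
We use the following facts from \cite{FK2}. The identity component $\mathcal G$ of the linear automorphism group of $\Gamma$ acts transitively on $\Gamma$ and is closed under transposition. For $g\in\mathcal G$ one has $\Delta(gy)=(\det g)^{r/n}\Delta(y)$, and $\Delta$ vanishes on $\partial\Gamma$. Finally, by \cite[Theorem~VII.1.1]{FK2}, the integral
$$
\int_\Gamma e^{-x\cdot y}\Delta(x)^{\alpha-n/r}\,dx,\quad y\in\Gamma,
$$
converges if and only if $\alpha>\frac nr-1$. It is then a constant multiple of $\Delta(y)^{-\alpha}$.

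\begin{proof}[Proof of Corollary~\ref{co:cone}]
Here $D=-\Gamma$ and
$$
\psi_v(x)=\sup_{y\in\Gamma}\left(\alpha\log\Delta(y)-x\cdot y\right).
$$
This is finite on $\Gamma$, and a change of variables by $\mathcal G$ shows that $\psi_v=c-\alpha\log\Delta$ there. Since $\psi_v$ is convex and tends to infinity at $\partial\Gamma$, it is infinite outside $\Gamma$.

It follows that $M(gx)=gM(x)$ for $g\in\mathcal G$, and hence $|M(x)|=c'\Delta(x)^{n/r}$. Therefore
$$
J=\int_\Gamma\frac{e^{-\gamma(x,-y)}}{|M(x)|}\,dx=c''\,\Delta(y)^\alpha\int_\Gamma e^{-x\cdot y}\Delta(x)^{\alpha-n/r}\,dx
$$
does not depend on $y$, and it is finite exactly when $\alpha>\frac nr-1$. Lemma~\ref{le:integral} gives $\Sigma(v)\lesssim J$.

In the other direction, $\gamma(Rx,-y/R)=\gamma(x,-y)$ and $M(Rx)=RM(x)$ for $R>0$. So
$$
\Sigma(v)\ge\sum_{x\in\Gamma\cap R^{-1}\Z^n}\frac{e^{-\gamma(x,-y)}}{\sharp(RM(x))}.
$$
As $R\to\infty$, $R^{-n}\sharp(RM(x))\to|M(x)|$ locally uniformly in $\Gamma$. Thus $\Sigma(v)\ge J$, and Theorem~\ref{th:existence} completes the proof.
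\end{proof}

\begin{remark}\label{rem:lines}
The exponent in Corollary~\ref{co:cone} is not visible along lines. Let $k\in\Lambda_v$ and $w\in\Z^n\setminus\{0\}$. Consider the function $\phi(u)=\psi_v(k+uw)$ on the interval $I$ where it is finite, and let $M_\phi$ and $N_\phi$ be its one-dimensional regions and counting function. We claim that
$$
\sum_{j\in I\cap\Z}\frac{e^{\ell(j)-\phi(j)}}{N_\phi(j)}\le C(\alpha,r)
$$
for every affine $\ell\le\phi$ and every $\alpha>0$.

The polynomial $u\mapsto\Delta(k+uw)$ has degree at most $r$ and only real zeros. Hence, with $\varrho(u)=\operatorname{dist}(u,\partial I)$,
$$
\alpha\varrho^{-2}\le\phi''\le\alpha r\varrho^{-2}.
$$
The upper bound gives $|M_\phi|\ge c(\alpha,r)\varrho$. The function $\phi-\ell\ge0$ attains its minimum in $I$. Let $\sigma$ denote the distance from the minimum point in the metric $du/\varrho$. The lower bound for $\phi''$ gives $|(\phi-\ell)'|\ge c\alpha/\varrho$ where $\sigma\ge1$, and so $\phi-\ell\ge c\alpha(\sigma-1)$. The claim now follows from Lemma~\ref{le:integral}.
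\end{remark}

\subsection{Convex domains}
We use two known results on bounded convex domains with $C^\infty$ boundary. At a boundary point of infinite type there are complex lines with arbitrarily high order of contact \cite{BS,McN}. If the domain is of finite type, then the unweighted Bergman kernel satisfies
$$
\int_\Omega|B_z(\zeta)|\operatorname{dist}(\zeta,\partial\Omega)^{-\alpha}\,dV(\zeta)\le C\operatorname{dist}(z,\partial\Omega)^{-\alpha},\quad0<\alpha<1;
$$
see \cite{MS}.

\begin{proof}[Proof of Corollary~\ref{co:type}]
The last estimate is (iii)$\Rightarrow$(i), and (i)$\Rightarrow$(ii) follows from Theorem~\ref{th:existence}. We assume that $p\in\partial\Omega$ is of infinite type and show that no bounded projection exists.

Let $q$ be the Minkowski functional of $\Omega$. It is a norm, it is non-decreasing in each $|z_j|$, and $q-1$ is a defining function near $\partial\Omega$. We may replace $v$ by the comparable weight $(1-q)^\alpha$. For $x\in[0,\infty)^n$ write $|z|^x=\prod_j|z_j|^{x_j}$ and $H(x)=\log\sup_\Omega|z|^x$. Then $H$ is positively homogeneous, and
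\begin{equation}\label{eq:H}
\psi_v(x)=H(x)-\alpha\log\Big(\sum_jx_j\Big)+c_\alpha+o(1),\quad\text{as }\sum_jx_j\to\infty.
\end{equation}

We may assume that all $p_j\ge0$. A supporting functional at $p$ provides numbers $c_j\ge0$, with $c_j=0$ when $p_j=0$, such that
$$
q(z)\ge\sum_jc_j|z_j|,\qquad\sum_jc_jp_j=1.
$$
Put $a_j=c_jp_j$ and $J=\{j:a_j>0\}$. The inequality between the arithmetic and geometric means gives $H(a)=\log|p|^a$. Let $p'$ be obtained from $p$ by replacing the coordinates outside $J$ by zero.

For each $L\ge3$ there is $X\ne0$ with $q(p+\zeta X)\le1+C_L|\zeta|^L$ for small $\zeta\in\C$. Average the inequality $\sum_jc_j|p_j+\zeta X_j|\le q(p+\zeta X)$ over $\arg\zeta$. The terms of order $|\zeta|^2$ show that $X_j=0$ for $j\in J$. By the monotonicity of $q$, some $i\notin J$ then satisfies
\begin{equation}\label{eq:flat}
q(p'+se_i)\le1+C'_Ls^L\quad\text{for small }s>0,
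\end{equation}
where $e_i$ is the $i$th unit vector. A single index $i$ serves for infinitely many $L$, and hence for all $L$.

Fix an integer $m\ge3$, and let $u(R)=H(Ra+me_i)-RH(a)$. Testing $H$ at the point $(p'+se_i)/q(p'+se_i)$ with $s=R^{-1/m}$, and using \eqref{eq:flat} with $L=m$, we get
$$
u(R)\ge-\log R-C_m
$$
for large $R$. Since $\log2<1$, there are arbitrarily large $R$ with $u(R/2)-u(R)\le1$. By homogeneity,
$$
H(Ra)+H(Ra+2me_i)-2H(Ra+me_i)=2\big(u(R/2)-u(R)\big)\le2.
$$
If such an $R$ is large enough, \eqref{eq:H} shows that $\delta_x(me_i)\le3$ at $x=Ra+me_i$. Choose $t\in D$ with $\gamma(x,t)\le1$. By \eqref{eq:gamma},
$$
\gamma(Ra,t)\le5,\qquad\gamma(Ra+2me_i,t)\le5.
$$

For $R$ large, the first inequality and \eqref{eq:H} imply $e^{a\cdot t}\ge\frac12|p|^a$. As $\Omega$ is bounded, the numbers $t_j$ with $j\in J$ are then bounded by a constant independent of $m$ and $R$.

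Let $k\in\Z^n$ be obtained by rounding up the coordinates of $Ra$. The vector $b=k-Ra$ has entries in $[0,1)$ and is supported in $J$. For $y\in[0,\infty)^n$ we have
$$
\gamma(y+b,t)\le\gamma(y,t)+H(b)-b\cdot t.
$$
Hence $\gamma(k,t)\le K$ and $\gamma(k+2me_i,t)\le K$, with $K$ independent of $m$. But $k_i=0$, so $\gamma(k-e_i,t)=\infty$. Since $m$ is arbitrary, Lemma~\ref{le:edge} excludes a bounded projection. By Theorem~\ref{th:existence}, (ii) fails.
\end{proof}

\end{document}
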